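\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Reducibility of the Camassa-Holm equation by a contraction]
{Reducibility of the dispersive Camassa-Holm equation by a contraction argument}
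\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the reducibility theorem of Wu, Fu and Qu for the linearized dispersive Camassa-Holm equation with unbounded perturbations, including the tame, Lipschitz and measure estimates. The proof has two parts. (a) After the transport term is straightened, the remainder is given by an explicit resolvent formula, so no symbolic calculus is needed. (b) The diagonalizing map is sought as a product of exponentials ordered by frequency. This turns the conjugacy equation into a fixed point problem without loss of derivatives, and the contraction principle replaces the KAM reducibility scheme. The straightening theorem is proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the linear equation
\begin{equation}\label{eq}
h_t=J\Big((m_0+a_0(\omega t,x))h+\partial_x\big((m_2+a_2(\omega t,x))h_x\big)\Big),
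\qquad J:=(1-\partial_{xx})^{-1}\partial_x,
\end{equation}
on $\T=\R/2\pi\Z$, with real constants $m_0,m_2$, small coefficients $a_0,a_2$ and $\omega\in\R^\nu$. It is called reducible if a bounded and boundedly invertible substitution $h=\Upsilon(\omega t)g$ makes it diagonal and autonomous.

The usual approach to such equations is that of Baldi, Berti and Montalto \cite{bbm}: the unbounded terms are made constant by changes of variables, and the rest is removed by a KAM iteration. For asymptotically linear dispersion the first step requires the straightening of a vector field on a torus. This goes back to Arnold and Moser \cite{mos}, and a tame version is given in \cite{fgmp}. Feola, Giuliani and Procesi carried out the program for the Degasperis-Procesi equation \cite{fgp1,fgp2}. Wu, Fu and Qu \cite{wfq} did so for \eqref{eq}, combining \cite{fgmp} with pseudo differential calculus, classes of smoothing remainders and a KAM iteration for modulo-tame operators. The recent work \cite{xue} on Klein-Gordon equations uses matrices of order $-1$, as we do, within a small divisor iteration.

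Alazard and Shao \cite{as1,as2}, developing an idea of H\"ormander \cite{hor}, showed that several small divisor problems can be solved by standard fixed point theorems after paralinearization. In \cite{as2} they reduce in this way vector fields on tori and operators $\omega\cdot\partial_\varphi+A(\varphi)$ with $A$ an odd function with values in finite matrices. Their work is the closest precedent for Section \ref{S4}. There an exact identity takes the place of paradifferential calculus, and infinitely many unknown eigenvalues are part of the fixed point.

Equation \eqref{eq} comes from the Camassa-Holm (CH) equation \cite{ch}. Its dispersive and perturbed version is $u_t=J\nabla H(u)$, where
\[
H(u)=\int_\T\big(u^3+uu_x^2+3u^2+u_x^2+f(u,u_x)\big)\,dx
\]
and $f$ is smooth and vanishes to third order at the origin. The phase space consists of functions with zero average. Linearization at $u=\varepsilon\fJ(\omega t,x)$, with $\fJ$ smooth, gives \eqref{eq} with $m_0=6$ and $m_2=-2$. We study the associated operator
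\begin{equation}\label{L}
\cL=\omega\cdot\partial_\varphi-J\circ\big(m_0+a_0+a_{2,x}\partial_x+(m_2+a_2)\partial_{xx}\big).
\end{equation}

For $k=(l,q)\in\Z^\nu\times\Z$, let $|k|$ be the maximum norm and $\br k=\br{l,q}=\max\{1,|k|\}$. The space $H^s=H^s(\T^{\nu+1})$ has the norm $\|u\|_s^2=\sum_k\br k^{2s}|u_k|^2$, and $H_0^s$ is the subspace of functions with zero average in $x$. For objects depending on $\omega\in\cO\subset\R^\nu$, put
\[
\|u\|_s^{\gamma,\cO}=\sup_\omega\|u\|_s+\gamma\sup_{\omega\ne\omega'}\frac{\|u(\omega)-u(\omega')\|_{s-1}}{|\omega-\omega'|},
\]
and define $|m|^{\gamma,\cO}$ for scalars in the same way. Fix $s_0=[(\nu+1)/2]+2$, $L>0$, $\gamma\in(0,1)$, and
\[
\cO_0=\big\{\omega\in[L,2L]^\nu:\ |\omega\cdot l|\ge2\gamma\br l^{-\nu}\ \text{ for all } l\ne0\big\}.
\]
Our standing assumptions are those of \cite{wfq}. The coefficients depend on $\omega$ and $\fJ$, and the following hold for $i=0,2$ and some $\mu>\eta_0>0$.

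(A1). $a_i\in C^\infty(\T^{\nu+1},\R)$ is even in $(\varphi,x)$.

(A2). $\|\fJ\|_{s_0+\mu}^{\gamma,\cO_0}\le1$.

(A3). $\|a_i\|_s^{\gamma,\cO_0}\le C_s\varepsilon\|\fJ\|_{s+\eta_0}^{\gamma,\cO_0}$ for $s\ge s_0$.

(A4). If $\fJ_1,\fJ_2$ satisfy (A2), then $\|\Delta_{12}a_i\|_s\le C_s\varepsilon\|\fJ_1-\fJ_2\|_{s+\eta_0}$ for $s_0\le s\le s_0+\mu-\eta_0$. Here $\Delta_{12}v=v(\fJ_1)-v(\fJ_2)$.

\smallskip
\noindent{\it Notation}. The constants $C,c>0$ depend only on $\nu,\tau,m_0,m_2,\delta_0$ (see Theorem \ref{thm2}) and on the constants in (A3), (A4) at fixed indices. Further dependence is shown by a subscript. An operator is \emph{real} if it preserves real functions, \emph{reversible} if it exchanges even and odd functions, and \emph{reversibility-preserving} if it preserves both classes.

\smallskip
The next three statements are the results of \cite{wfq}. Only the proofs are new.

\begin{thm}\label{thm1}
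Let $m_0=6$, $m_2=-2$, and let $\mu$ be large. For small $\gamma$ and $\varepsilon<\varepsilon_0(\gamma)$, equation \eqref{eq} is reducible, with purely imaginary spectrum, for all $\omega$ in a set $\cO_\infty\subset\cO_0$. The reducing map is real and reversibility-preserving, and $|\cO_0\setminus\cO_\infty|\to0$ as $\gamma\to0$.
\end{thm}

\begin{cor}\label{cor}
For $\omega\in\cO_\infty$, $s\ge s_0$ and $h(0)\in H^s(\T)$ with zero average, \eqref{eq} has a unique solution in $C(\R,H^s(\T))$, and $\sup_t\|h(t)\|_{H^s}\le C_{s,\fJ}\|h(0)\|_{H^s}$.
\end{cor}

Both follow from the main theorem.

\begin{thm}[Reducibility]\label{thm2}
Let $\kappa>1$, $\tau\ge2\nu+3$, $m_2<0$, $m_0+m_2\ge0$, and $m_0<-5m_2-4\delta_0$ with $\delta_0>0$. Assume (A1)--(A4) with $\mu\ge4\tau+2\nu+11+\eta_0$. If $\gamma$ and $\varepsilon\gamma^{-1-\kappa}$ are small enough, then the following hold.

(1). There are real functions $m_\infty$ and $r_j^\infty=-r_{-j}^\infty$, $j\ne0$, on $\cO_0$ with
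\begin{equation}\label{eig}
|m_\infty-m_2|^{\gamma,\cO_0}\le C\varepsilon,\qquad
\sup_j\br j|r_j^\infty|^{\gamma^\kappa,\cO_0}\le C\varepsilon\gamma^{-1}.
\end{equation}
They determine the numbers
\begin{equation}\label{dj}
d_j^\infty=d_j^{(0)}+r_j^\infty,\qquad d_j^{(0)}=m_\infty j-\frac{(m_0+m_2)j}{1+j^2},
\end{equation}
and the set $\cO_\infty=\cO_1\cap\cO_2$, where
\begin{align*}
\cO_1&=\big\{\omega\in\cO_0:\ |\omega\cdot l+m_\infty j|\ge2\gamma\br{l,j}^{-\tau},\ \forall l\in\Z^\nu,\ j\ne0\big\},\\
\cO_2&=\big\{\omega\in\cO_0:\ |\omega\cdot l+d_j^\infty-d_{j'}^\infty|\ge2\gamma^\kappa|j-j'|\br l^{-\tau},\ \forall l\in\Z^\nu,\ j,j'\ne0\big\}.
\end{align*}

(2). For $\omega\in\cO_\infty$ there is a real, reversibility-preserving, T\"oplitz-in-time isomorphism $\Upsilon$ of $H_0^s$ such that
\[
\Upsilon^{-1}\cL\Upsilon=\omega\cdot\partial_\varphi+\diag_{j\ne0}(\ii d_j^\infty).
\]
This operator is real and reversible, and for every $s\ge s_0$
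\begin{equation}\label{tame}
\|\Upsilon^{\pm1}u\|_s^{\gamma^\kappa,\cO_\infty}\le C_s\big(\|u\|_s+\varepsilon\gamma^{-1-\kappa}\|\fJ\|_{s+\mu}^{\gamma,\cO_0}\|u\|_{s_0}\big).
\end{equation}

(3). If $\fJ_1,\fJ_2$ satisfy (A2), then for every $\omega\in\cO_0$
\[
|\Delta_{12}m_\infty|+\gamma\sup_j\br j|\Delta_{12}r_j^\infty|\le C\varepsilon\|\fJ_1-\fJ_2\|_{s_0+\mu}.
\]

(4). $|\cO_0\setminus\cO_\infty|\le C\gamma^{\min\{1,\kappa-1\}}L^{\nu-1}$.
\end{thm}

The smallness condition may depend on $L$, but not on $s$. As in \cite[Remark 4.1]{wfq}, the conjugation takes place on $H_0^s$; the whole space $H^s$ is treated in Remark \ref{full}. The bound for $\Delta_{12}m_\infty$ is printed in \cite{wfq} without the factor $C$, which is implicit there because (A4) contains an arbitrary constant.

The paper is arranged as follows.

In Section \ref{S2} we introduce an algebra of matrices with off-diagonal decay, similar to that of \cite{bbm}. Two conventions save much work. Parameters range over an arbitrary metric space, so one estimate covers the dependence on both $\omega$ and $\fJ$. The weight in the norm is also arbitrary, so tame estimates follow by choosing it at the end.

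In Section \ref{S3} we write $\cL$ as a vector field plus two terms built from $(1\pm\partial_x)^{-1}$. Their conjugates by a diffeomorphism are computed exactly.

Section \ref{S4} contains the main idea. We seek the diagonalizing map as $U=e^{W_1}e^{W_2}\cdots$, where $W_n$ has frequency exactly $n$. Let $\cN$ be the final diagonal operator and $V_n=[W_n,\cN]$. Then $U\cN U^{-1}-\cN$ is a sum of averaged conjugates of the $V_n$, and $V_n$ is conjugated only by factors of frequency at most $n$. Hence only a low norm of the $W_n$ is needed, and the derivatives lost in passing from $V_n$ to $W_n$ do no harm.

In Section \ref{S5} we estimate the measure, by the splitting of resonant sets used in \cite{fgp1,wfq}, and finish the proofs.

The appendix proves the straightening theorem, which \cite{wfq} quotes from \cite{fgmp}. It is the only place where we use an iteration of KAM type.

\section{Preliminaries}\label{S2}

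Let $\cP$ be a metric space of parameters, and let $\omega:\cP\to\R^\nu$ be given. A \emph{family} is a function on $\cP$. For a scalar family put $|g|^\cP=\sup|g|+\lip g$, where $\lip g$ is the Lipschitz constant. This norm is submultiplicative.

Every object below is defined at each point of $\cP$ from the data at that point alone. The metric enters only the estimates, so we may estimate the same object using different spaces $\cP$.

For $N\ge1$ let $\br k_N=\max\{N,|k|\}$ and $\|u\|_{s,N}^2=\sum_k\br k_N^{2s}|u_k|^2$. For a family of functions and $s\ge1$, let $\|u\|_{s,N}^\cP$ be the supremum of $\|u\|_{s,N}$ plus the Lipschitz constant of $u$ for the norm $\|\cdot\|_{s-1,N}$. We omit $N$ when $N=1$. Then
\begin{equation}\label{norms}
\|u\|_s^\cP\le\|u\|_{s,N}^\cP\le\|u\|_s^\cP+N^s\|u\|_1^\cP,\qquad
|u_k|^\cP\le\br k_N^{1-s}\|u\|_{s,N}^\cP.
\end{equation}

A T\"oplitz-in-time operator acts by $(Au)_{l,j}=\sum_{l',j'}A_j^{j'}(l-l')u_{l',j'}$. We call $k=(l,j-j')$ the \emph{frequency} of the entry $A_j^{j'}(l)$. Such an operator is real and reversible exactly when its entries are imaginary and odd in $(l,j,j')$. It is real and reversibility-preserving exactly when they are real and even.

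\begin{defi}
A \emph{weight} is a function $\psi:\Z^{\nu+1}\to[1,\infty)$ with $\psi(k+k')\le\psi(k)\psi(k')$. For families of functions and of operators, put
\[
[g]_\psi=\sum_k\psi(k)|g_k|^\cP,\qquad |A|_\psi=\sum_k\psi(k)A^\sharp(k),
\]
where $A^\sharp(l,q)=\sup_{j-j'=q}\br j|A_j^{j'}(l)|^\cP$. With $\rho:=2\tau+1$, each weight $\psi$ gives further weights
\[
\psi_n(k)=(1+|k|/n)^\rho\,\psi(k),\qquad n\ge1.
\]
\end{defi}

\begin{lemma}\label{alg}
(1). The norms $[\cdot]_\psi$ and $|\cdot|_\psi$ are complete and submultiplicative.

(2). If $G=\diag(G_j)$ does not depend on the parameter and $\br j|G_j|\le1$, then $|G\circ g|_\psi\le[g]_\psi$.

(3). If $\psi=(1+|k|/N)^s$ with $s\ge1$, then $\|Au\|_{s,N}^\cP\le2|A|_\psi\|u\|_{s,N}^\cP$.
\end{lemma}

\begin{proof}
Both spaces are weighted $\ell^1$ sums of Banach spaces, and $(AB)^\sharp\le A^\sharp*B^\sharp$, with the same bound for functions. This gives (1). The entries of $G\circ g$ are $G_jg_{l,j-j'}$, which gives (2). Finally, $\br k_N\le(1+|k-k'|/N)\br{k'}_N$. By Young's inequality, $A$ and its difference quotients have operator norm at most $|A|_\psi$ for $\|\cdot\|_{r,N}$, $0\le r\le s$. This gives (3).
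\end{proof}

As in \cite{bbhm,as2}, we cut off small divisors so that all objects are defined for all parameters. For $\Gamma>0$ and $k\ne0$ let
\[
\chi_k^\Gamma(t)=\frac{t}{\max\{t^2,\Gamma^2|k|^{-2\tau}\}}.
\]
This function is odd and equals $1/t$ for $|t|\ge\Gamma|k|^{-\tau}$. It is bounded by $\Gamma^{-1}|k|^\tau$ and has Lipschitz constant $\Gamma^{-2}|k|^{2\tau}$. Hence, for a real family $\Omega$,
\begin{equation}\label{chi}
\lip\Omega\le(\nu+3)\Gamma|k|\quad\Longrightarrow\quad|\chi_k^\Gamma(\Omega)|^\cP\le C\Gamma^{-1}|k|^\rho.
\end{equation}

\section{Regularization}\label{S3}

Let $a_0,a_2$ be families satisfying (A1), and suppose $\lip\omega\le\gamma$. Put
\[
\alpha_s=\gamma^{-1}\big(\|a_0\|_s^\cP+\|a_2\|_s^\cP\big),\qquad
\sigma=\rho+\nu+5,\qquad\sigma_1=\sigma+\rho+\nu+4,
\]
and $X=\omega\cdot\partial_\varphi+(m_2+a_2)\partial_x$. The following version of the theorem of \cite{fgmp} is proved in the appendix.

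\begin{prop}[Straightening]\label{str}
If $\alpha_\sigma$ is small enough, there are a real family $m_\infty$ and a family of smooth real odd functions $\beta$, with $1+\beta_x>0$, such that $\cA u=u(\varphi,x+\beta(\varphi,x))$ satisfies, for all $s\ge1$,
\begin{gather}
|m_\infty-m_2|^\cP\le C\gamma\alpha_\sigma,\qquad\|\beta\|_s^\cP\le C_s\alpha_{s+\sigma},\label{mb}\\
\|\cA^{\pm1}u\|_s^\cP\le C_s\big(\|u\|_s^\cP+\alpha_{s+\sigma}\|u\|_1^\cP\big).\label{Atame}
\end{gather}
Moreover $\cA X\cA^{-1}=X_\infty:=\omega\cdot\partial_\varphi+m_\infty\partial_x$ at every point of $\cP$ where
\begin{equation}\label{M1}
|\omega\cdot l+m_\infty q|\ge2\gamma|k|^{-\tau}\quad\text{for all }k=(l,q)\ne0.
\end{equation}
\end{prop}

With $d_j^{(0)}$ as in \eqref{dj}, let
\[
\cN_0=X_\infty-(m_0+m_2)J=\omega\cdot\partial_\varphi+\diag(\ii d_j^{(0)}).
\]

\begin{thm}[Regularization]\label{reg}
Let $\alpha_\sigma$ be small enough. There are families of T\"oplitz-in-time operators $\Upsilon_1$ and $R$ on $H_0^s$ with the following properties.

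(1). $\Upsilon_1$ is invertible, real and reversibility-preserving, and $\Upsilon_1^{\pm1}$ satisfy \eqref{Atame}.

(2). $R$ is real and reversible, and $\Upsilon_1^{-1}\cL\Upsilon_1=\cN_0+R$ wherever \eqref{M1} holds.

(3). For $\psi=(1+|k|/N)^s$ with $s\ge0$ and $N\ge1$,
\begin{equation}\label{Rbd}
|R|_{\psi_1}\le C\alpha_{\sigma_1}+C_sN^{-s}\alpha_{s+\sigma_1},
\end{equation}
provided the right-hand side is at most $1$.
\end{thm}

\begin{proof}
Let $\Lambda=(1-\partial_{xx})^{-1}$ and $G_\pm=(1\pm\partial_x)^{-1}$. Then
\[
J\partial_x=\Lambda-\Id,\qquad2\Lambda=G_++G_-,\qquad2J=G_--G_+.
\]
Inserting these identities in \eqref{L}, we get $\cL=X+K$ with
\[
K=\Lambda\circ a_{2,x}-J\circ(m_0+m_2+a_0+a_2)=\sum_\pm G_\pm\circ\Big(a_\pm\pm\frac{m_0+m_2}2\Big),
\]
where $2a_\pm=a_{2,x}\pm(a_0+a_2)$. Let $p=1+\beta_x$. The chain rule gives $\cA\partial_x\cA^{-1}=p^{-1}\partial_x$, so $\cA G_\pm\cA^{-1}=(p\pm\partial_x)^{-1}\circ p$. Also $p\pm\partial_x=(1\pm\partial_x)(\Id+G_\pm\circ\beta_x)$. Therefore
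\begin{equation}\label{K}
\widetilde K:=\cA K\cA^{-1}=\sum_\pm(\Id+G_\pm\circ\beta_x)^{-1}G_\pm\circ\Big(p\cdot\Big(\cA a_\pm\pm\frac{m_0+m_2}2\Big)\Big).
\end{equation}

Let $\pi_0$ be the average in $x$, and $\Pi=\Id-\pi_0$. Since $\cA^{\pm1}\pi_0=\pi_0$, the operator $\Upsilon_1=\Pi\cA^{-1}$ on $H_0^s$ has the inverse $\Pi\cA$. As $\beta$ is real and odd, (1) follows.

A change of variable in the integral gives $\pi_0\cA^{-1}=\pi_0\circ p$. Thus $\cA\Pi\cA^{-1}=\Id-\pi_0\circ\beta_x$ on $H_0^s$. Since $\Pi X_\infty\pi_0=0$, under \eqref{M1} we have on $H_0^s$
\[
\Upsilon_1^{-1}\cL\Upsilon_1=\Pi(X_\infty+\widetilde K)(\Id-\pi_0\circ\beta_x)=\cN_0+R,
\]
where we define, at every point of $\cP$,
\begin{equation}\label{R}
R=\Pi\big(\widetilde K+(m_0+m_2)J-\widetilde K\pi_0\circ\beta_x\big)\Pi.
\end{equation}
The operators $K$ and $J$ are real and reversible, and hence so is $R$. This proves (2).

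To prove (3), let $b=[\beta_x]_{\psi_1}+[\cA a_+]_{\psi_1}+[\cA a_-]_{\psi_1}$. Lemma \ref{alg}(2) applies to $G_\pm$ and $\pi_0$. If $b\le1/2$, expand the inverse in \eqref{K} as a Neumann series. The terms free of $\beta_x$ and $\cA a_\pm$ add up to $-(m_0+m_2)J$, so \eqref{R} gives $|R|_{\psi_1}\le Cb$. Next, $(1+t)^s\le2+C_st^s$ for $t\ge0$. Together with \eqref{norms} this gives
\[
[g]_{\psi_1}\le C\|g\|_{\rho+\nu+3}^\cP+C_sN^{-s}\|g\|_{s+\rho+\nu+3}^\cP.
\]
By \eqref{mb} and \eqref{Atame}, $b\le C\alpha_{\sigma_1}+C_sN^{-s}\alpha_{s+\sigma_1}$. Enlarging the constants yields (3).
\end{proof}

\section{Diagonalization}\label{S4}

In this section $\psi$ is any weight, and no constant depends on it. For an operator $A$, let $A_n$ be the part formed by the entries whose frequency satisfies $|k|=n$. Thus $A_0$ is diagonal and independent of $\varphi$, and $|A|_\psi=\sum_{n\ge0}|A_n|_\psi$.

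\subsection{The ordered product}

\begin{lemma}\label{key}
Suppose $W_0=0$, $|W|_\psi\le1$ and $|V|_{\psi_1}<\infty$. Put
\[
U_n(t)=e^{W_1}\cdots e^{W_{n-1}}e^{tW_n},\qquad
Q(W,V)=\sum_{n\ge1}\int_0^1\big(U_n(t)V_nU_n(t)^{-1}-V_n\big)\,dt.
\]

(1). $U_n(1)$ converges to an invertible operator $U$, and $|U^{\pm1}-\Id|_\psi\le2|W|_\psi$.

(2). $|Q(W,V)|_{\psi_1}\le C|W|_\psi|V|_{\psi_1}$.

(3). Let $\cN=\omega\cdot\partial_\varphi+\diag(\ii d_j)$ with $d_j=O(\br j)$. At every point of $\cP$ where $[W,\cN]=V-V_0$, one has
\[
U\cN=\big(\cN+V-V_0+Q(W,V)\big)U.
\]
\end{lemma}

\begin{proof}
In a Banach algebra, a product of exponentials whose exponents have total norm $\eta$ differs from $\Id$ by at most $e^\eta-1$. Since $\sum|W_n|_\psi=|W|_\psi\le1$, this gives (1).

For (2) we estimate the $n$-th term with the weight $\psi_n$. By definition,
\begin{gather*}
\psi_1\le n^\rho\psi_n\ \text{ everywhere},\qquad\psi_n\le2^\rho\psi\ \text{ for }|k|\le n,\\
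n^\rho\psi_n\le2^\rho\psi_1\ \text{ for }|k|=n.
\end{gather*}
The second inequality gives $\sum_{i\le n}|W_i|_{\psi_n}\le\eta:=2^\rho|W|_\psi$. The other two then give
\[
|U_n(t)V_nU_n(t)^{-1}-V_n|_{\psi_1}\le n^\rho(e^{2\eta}-1)|V_n|_{\psi_n}\le2^\rho(e^{2\eta}-1)|V_n|_{\psi_1}.
\]
Summing over $n$ proves (2).

The commutator with $\cN$ acts entry by entry, so in (3) we have $[W_n,\cN]=V_n$ for $n\ge1$. Each $W_n$ is bounded on $H^0$ and on $H^1$, since its frequencies are bounded. So, as operators from $H^1$ to $H^0$,
\[
\frac d{dt}\,U_n(t)\cN U_n(t)^{-1}=U_n(t)V_nU_n(t)^{-1}.
\]
Integrate and sum, using $U_{n+1}(0)=U_n(1)$. We obtain $U_n(1)\cN=(\cN+S_n)U_n(1)$, where $S_n\to V-V_0+Q(W,V)$ in $|\cdot|_{\psi_1}$ by (2). Let $n\to\infty$ in each matrix entry.
\end{proof}

\subsection{Diagonalization theorem}

\begin{thm}[Diagonalization]\label{dia}
There is $c\in(0,1)$, depending only on $\nu$ and $\tau$, with the following property. Let $\Gamma>0$ satisfy $\lip\omega\le\Gamma$ and $\lip m_\infty\le\Gamma$, and let $R$ be real and reversible with
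\begin{equation}\label{small}
|R|_{\psi_1}\le c\,\Gamma.
\end{equation}
Then there are real families $r_j^\infty=-r_{-j}^\infty$ and a family of real, invertible, reversibility-preserving operators $U$ with
\begin{equation}\label{rU}
\sup_j\br j|r_j^\infty|^\cP\le2|R|_{\psi_1},\qquad|U^{\pm1}-\Id|_\psi\le1.
\end{equation}
They are the same for all weights satisfying \eqref{small}. With $d_j^\infty=d_j^{(0)}+r_j^\infty$, one has
\[
U^{-1}(\cN_0+R)U=\omega\cdot\partial_\varphi+\diag(\ii d_j^\infty)
\]
at every point of $\cP$ where
\begin{equation}\label{M2}
|\omega\cdot l+d_j^\infty-d_{j'}^\infty|\ge\Gamma|k|^{-\tau}\quad\text{whenever }k=(l,j-j')\ne0.
\end{equation}
\end{thm}

\begin{proof}
\emph{The equation.} Let $V$ be a real and reversible family with $|V|_{\psi_1}\le6c\Gamma$. Write $V_0=\diag(\ii r_j)$. The $r_j$ are real and odd in $j$, and $\br j|r_j|^\cP\le|V|_{\psi_1}$. Put $d_j=d_j^{(0)}+r_j$, and define $W=W(V)$ by $W_0=0$ and
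\begin{equation}\label{W}
W_j^{j'}(l)=\ii\,\chi_k^\Gamma(\omega\cdot l+d_j-d_{j'})\,V_j^{j'}(l),\qquad k=(l,j-j')\ne0.
\end{equation}
These entries are real and even. For small $c$ we may apply \eqref{chi}, and we get
\[
|W|_\psi\le C\Gamma^{-1}|V|_{\psi_1}\le1/2.
\]
Hence $F(V):=Q(W(V),V)$ is real and reversible, and Lemma \ref{key}(2) gives
\begin{equation}\label{quad}
|F(V)|_{\psi_1}\le C_*\Gamma^{-1}|V|_{\psi_1}^2,\qquad C_*=C_*(\nu,\tau).
\end{equation}
The same norm appears on both sides. We take $c\le1/(36C_*)$ and solve
\begin{equation}\label{fix}
V=R-F(V).
\end{equation}

\emph{Contraction.} Estimate \eqref{quad} holds for every parameter space, so it contains a Lipschitz bound. Indeed, fix one point of $\cP$, and take $V\ne V'$ of norm at most $b=2c\Gamma$ at that point. Regard $(V,V')$ as a family on two points at distance $|V-V'|_{\psi_1}/b$, with $\omega$ and $m_\infty$ constant. This family has norm at most $3b$. By \eqref{quad},
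\[
|F(V)-F(V')|_{\psi_1}\le C_*\Gamma^{-1}(3b)^2\,\frac{|V-V'|_{\psi_1}}b\le\frac12|V-V'|_{\psi_1}.
\]

Now return to $\cP$, and let $V^{(0)}=0$ and $V^{(i+1)}=R-F(V^{(i)})$. By \eqref{small} and \eqref{quad}, all these families satisfy $|V^{(i)}|_{\psi_1}\le2|R|_{\psi_1}\le b$. By the contraction estimate they converge, at each point of $\cP$, to a solution $V$ of \eqref{fix}. Fatou's lemma gives $|V|_{\psi_1}\le2|R|_{\psi_1}$ for the limit family. The iterates do not depend on $\psi$, so neither does $V$.

\emph{Conjugacy.} Define $r_j^\infty$ by $V_0=\diag(\ii r_j^\infty)$, and let $U$ be the product of Lemma \ref{key} for $W=W(V)$. It is real and reversibility-preserving, and \eqref{rU} holds. Put $\cN=\cN_0+V_0$. The entries of $[W,\cN]$ are $-\ii(\omega\cdot l+d_j^\infty-d_{j'}^\infty)W_j^{j'}(l)$. Under \eqref{M2} the cut-off in \eqref{W} is inactive, so $[W,\cN]=V-V_0$. Lemma \ref{key}(3) and \eqref{fix} give
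\[
U\cN=\big(\cN_0+V+F(V)\big)U=(\cN_0+R)U.\qedhere
\]
\end{proof}

\section{Measure estimates}\label{S5}

\begin{thm}\label{meas}
Under the hypotheses of Theorem \ref{thm2}, the bounds \eqref{eig} imply
\[
|\cO_0\setminus\cO_\infty|\le C\gamma L^{\nu-1}+C_L\gamma^{2\kappa/3}.
\]
\end{thm}

\begin{proof}
Let $E_{l,q}$ and $E_{l,j,j'}$ be the subsets of $\cO_0$ on which the corresponding inequality in $\cO_1$ or $\cO_2$ fails. In the second case write $q=j-j'$. Only $q\ne0$ matters. By \eqref{eig} we may assume $\br j|r_j^\infty|\le\gamma^\kappa$. We have
\[
d_j^\infty-d_{j'}^\infty=q\big(m_\infty+(m_0+m_2)\vartheta\big)+r_j^\infty-r_{j'}^\infty,\qquad
\vartheta=\frac{jj'-1}{(1+j^2)(1+j'^2)},
\]
where $\vartheta\le1/4$ and $|\vartheta|\le\br j^{-1}\br{j'}^{-1}$. The hypotheses give $m_0+m_2\ge0$ and $m_2+(m_0+m_2)/4<-\delta_0$. So both $|m_\infty q|$ and $|d_j^\infty-d_{j'}^\infty|$ are at least $\delta_0|q|/2$. The thresholds in $\cO_1$ and $\cO_2$ are at most $2\gamma|q|\le\delta_0|q|/4$. Hence our sets are empty unless $0<|q|\le C_L|l|$, which we assume from now on.

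Let $g$ be either $m_\infty q$ or $d_j^\infty-d_{j'}^\infty$. By \eqref{eig} its Lipschitz constant in $\omega$ is at most $|l|/2$. Along a coordinate $\omega_i$ with $|l_i|=|l|$, the function $\omega\cdot l+g$ therefore expands distances by at least $|l|/2$. Fubini's theorem gives
\begin{equation}\label{slab}
|\{\omega\in\cO_0:\ |\omega\cdot l+g(\omega)|<\eta\}|\le4\eta L^{\nu-1}/|l|.
\end{equation}
In particular $\sum|E_{l,q}|\le8\gamma L^{\nu-1}\sum_k\br k^{-\tau}\le C\gamma L^{\nu-1}$.

Fix $(l,q)$ and put $M=\gamma^{-\kappa/3}|l|^{\nu+1}$. At most $6M$ pairs with $j-j'=q$ have $\min\{|j|,|j'|\}\le M$, and for each of them $|E_{l,j,j'}|\le C_L\gamma^\kappa|l|^{-\tau}$ by \eqref{slab}. For any other pair, every $\omega\in E_{l,j,j'}$ satisfies
\[
|\omega\cdot l+m_\infty q|<\frac{2\gamma^\kappa|q|}{|l|^\tau}+\frac{C|q|}{M^2}+\frac{2\gamma^\kappa}M\le C_L\gamma^{2\kappa/3}|l|^{-\nu-1}.
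\]
So all these remaining sets lie in a single set of the form \eqref{slab}. Since $\tau\ge2\nu+3$, we get
\[
\Big|\bigcup_{j-j'=q}E_{l,j,j'}\Big|\le C_L\gamma^{2\kappa/3}|l|^{-\nu-2}.
\]
The sum over $|q|\le C_L|l|$ and $l\in\Z^\nu\setminus\{0\}$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Gamma=\gamma^\kappa$, and let $\cP=\cO_0$ with the distance $|\omega-\omega'|/\gamma^\kappa$. Since $\mu\ge\sigma_1+\eta_0$, assumptions (A2) and (A3) give
\begin{equation}\label{alpha}
\alpha_{1+\sigma_1}\le C\varepsilon\gamma^{-1},\qquad
\alpha_{s+\sigma_1}\le C_s\varepsilon\gamma^{-1}\|\fJ\|_{s+\mu}^{\gamma,\cO_0}.
\end{equation}
Thus Section \ref{S3} applies. It gives $\lip m_\infty\le C\varepsilon\le\Gamma$ and, for $\psi=1$, $|R|_{\psi_1}\le C\varepsilon\gamma^{-1}\le c\Gamma$. Theorem \ref{dia} then provides $r_j^\infty$, $U$ and the second bound in \eqref{eig}. The first bound is \eqref{mb} for the distance $|\omega-\omega'|/\gamma$. This proves (1).

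Put $\Upsilon=\Upsilon_1U$. On $\cO_\infty$ conditions \eqref{M1} and \eqref{M2} hold: the frequencies $k=(l,0)$ are covered by the definition of $\cO_0$, and the others by $\cO_1$ and $\cO_2$. This gives the conjugacy and the symmetries in (2).

For the tame estimate, let $s\ge1$. We may assume $\alpha_{s+\sigma_1}<\infty$. With $C_s$ from \eqref{Rbd}, choose
\[
\psi=(1+|k|/N)^s,\qquad N^s=1+\frac{2C_s\alpha_{s+\sigma_1}}{c\Gamma}.
\]
The right-hand side of \eqref{Rbd} is then at most $C\varepsilon\gamma^{-1}+c\Gamma/2\le c\Gamma$, under a smallness condition independent of $s$. So \eqref{rU} holds for this weight, and Lemma \ref{alg}(3) gives $\|U^{\pm1}u\|_{s,N}^\cP\le3\|u\|_{s,N}^\cP$. By \eqref{norms},
\[
\|U^{\pm1}u\|_s^\cP\le C_s\big(\|u\|_s^\cP+\gamma^{-\kappa}\alpha_{s+\sigma_1}\|u\|_1^\cP\big).
\]
The maps $\Upsilon_1^{\pm1}$ satisfy the same bound. By the case $s=1$ and \eqref{alpha}, all four maps are bounded by $C$ in $\|\cdot\|_1^\cP$. So the bound passes to the compositions $\Upsilon^{\pm1}$, and \eqref{alpha} gives \eqref{tame}. When $\cP$ is a single point, every $\alpha_s$ is finite by (A1), so $\Upsilon$ is an isomorphism of every $H_0^s$, $s\ge1$. This proves (2).

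For (3), fix $\omega\in\cO_0$ and take $\cP=\{\fJ_1,\fJ_2\}$ with the distance $\|\fJ_1-\fJ_2\|_{s_0+\mu}$. (If it is zero, the coefficients coincide by (A4).) By (A2)--(A4), $\alpha_{\sigma_1}\le C\varepsilon\gamma^{-1}$. As in the first paragraph, we get $|m_\infty-m_2|^\cP\le C\varepsilon$ and $\br j|r_j^\infty|^\cP\le C\varepsilon\gamma^{-1}$. These bounds contain (3).

Finally, $2\kappa/3\ge\min\{1,\kappa-1\}+1/3$ for all $\kappa>1$. So (4) follows from Theorem \ref{meas} for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Apply Theorem \ref{thm2} with $\delta_0=1/2$, $\kappa=2$ and $\tau=2\nu+3$, and fix $\omega\in\cO_\infty$. The operators $\cA^{\pm1}(\varphi)$ are compositions with a smooth family of circle diffeomorphisms. We have also seen that $|U^{\pm1}-\Id|_\psi<\infty$ for weights of any polynomial growth. Hence $\Upsilon^{\pm1}(\varphi)$ are bounded on the zero-average subspace of $H^s(\T)$, uniformly in $\varphi$. The substitution $h=\Upsilon(\omega t)g$ turns \eqref{eq} into $\dot g_j=-\ii d_j^\infty g_j$. This system has a unique solution, and its Sobolev norms are constant.
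\end{proof}

\begin{rmk}\label{full}
All the results hold on the whole space $H^s$ if $j,j'$ range over $\Z$ in the diagonal operator and in $\cO_2$. In Section \ref{S3} one takes $\Upsilon_1=\cA^{-1}$ and $R=\widetilde K+(m_0+m_2)J$. Lemma \ref{key} and Theorems \ref{dia} and \ref{meas} never use $j,j'\ne0$.
\end{rmk}

\appendix
\section{Straightening of the transport term}

We prove Proposition \ref{str} by an iteration with small steps, in the spirit of R\"ussmann and P\"oschel \cite{rus,pos}. The conjugation step is the usual one, see \cite{pos}. At step $n$ we treat the frequencies $|k|\le n$ and use the norm $\|\cdot\|_{s,n}$. The untreated frequencies keep their norm from one step to the next, so a single inequality controls all $s$.

\begin{lemma}\label{flow}
Let $w$ be a family of real trigonometric polynomials with frequencies $|k|\le n$, and let $\eta=n\sum_k|w_k|^\cP$. Let $T=w\partial_x$ or $T=w\partial_x-w_x$. For $s,N\ge1$ and $|t|\le1$, the flow of $u_t=Tu$ satisfies
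\[
\|e^{tT}u\|_{s,N}^\cP\le e^{C_s\lambda}\|u\|_{s,N}^\cP,\qquad\lambda=(1+n/N)^s\eta.
\]
\end{lemma}

\begin{proof}
The flow exists by the method of characteristics. Let $r\in\{s-1,s\}$, and let $D$ be the Fourier multiplier $\br k_N^r$. For $|k-k'|\le n$, the ratio $\br k_N/\br{k'}_N$ differs from $1$ by at most $n/\br{k'}_N$. Hence
\[
\br k_N^r\le(1+n/N)^s\br{k'}_N^r,\qquad
\big|\br k_N^r-\br{k'}_N^r\big|\,|k'|\le sn(1+n/N)^s\br{k'}_N^r.
\]
By Young's inequality, $\|[D,w\partial_x]u\|_0+\|D(w_xu)\|_0\le C_s\lambda\|u\|_{r,N}$. Integration by parts gives $|\operatorname{Re}(w\partial_xv,v)_{0}|\le\frac12\eta\|v\|_0^2$. Gronwall's inequality for $\|De^{tT}u\|_0^2$ now yields $\|e^{tT}u\|_{r,N}\le e^{C_s\lambda|t|}\|u\|_{r,N}$ at each point of $\cP$.

For two points at distance $d$ we have $\|(T-T')v\|_{s-1,N}\le2\lambda d\|v\|_{s,N}$. The Lipschitz part of the estimate follows from
\[
e^{tT}u-e^{tT'}u'=e^{tT}(u-u')+\int_0^te^{(t-t')T}(T-T')e^{t'T'}u'\,dt'.\qedhere
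\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{str}]
\emph{The recursion.} Let $\zeta_0=m_2$ and $f_1=a_2$. Given $f_n$, split it as $z_n+v_n+g_n$, according to the frequencies $k=0$, $0<|k|\le n$ and $|k|>n$. Put $\zeta_n=\zeta_{n-1}+z_n$, and let $w_n$ have zero mean and the coefficients
\[
(w_n)_k=-\ii\,\chi_k^\gamma(\omega\cdot l+\zeta_nq)\,(v_n)_k,\qquad k=(l,q)\ne0.
\]
With $B_n=w_n\partial_x$ and $T_n=B_n-(w_n)_x$, define
\begin{equation}\label{rec}
f_{n+1}=e^{T_n}g_n+\int_0^1t\,e^{tT_n}T_nv_n\,dt.
\end{equation}
By induction $f_n$ is smooth, real and even, and $w_n$ is real and odd.

\emph{Estimates.} Let $y_n(s)=\|f_n\|_{s,n}^\cP$ for $s\ge1$, and $\eta_n=n\sum_k|(w_n)_k|^\cP$. As $g_n$ has frequencies $|k|\ge n+1$, we have $\|g_n\|_{s,n+1}^\cP=\|g_n\|_{s,n}^\cP\le y_n(s)$. As $T_nv_n$ has frequencies $|k|\le2n$, we have $\|T_nv_n\|_{s,n+1}^\cP\le C_s\eta_ny_n(s)$. Lemma \ref{flow} with $N=n+1$ gives
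\begin{equation}\label{y}
y_{n+1}(s)\le e^{C_s\eta_n}y_n(s).
\end{equation}
By \eqref{norms} and \eqref{chi}, and since there are at most $Cn^{\nu+1}$ frequencies with $|k|\le n$,
\begin{equation}\label{zeta}
|z_n|^\cP\le n^{1-s}y_n(s),\qquad\eta_n\le C\gamma^{-1}n^{\sigma-2-s}y_n(s).
\end{equation}
The second bound requires $\lip\zeta_n\le\gamma$.

We have $y_1(\sigma)\le\gamma\alpha_\sigma$. Suppose $y_i(\sigma)\le2\gamma\alpha_\sigma$ for $i\le n$. For small $\alpha_\sigma$, \eqref{zeta} gives first $\lip\zeta_i\le\gamma$ and then $\eta_i\le C\alpha_\sigma i^{-2}$ for $i\le n$. So \eqref{y} gives $y_{n+1}(\sigma)\le e^{C\alpha_\sigma}\gamma\alpha_\sigma\le2\gamma\alpha_\sigma$. Thus these bounds hold for all $n$, and $\sum\eta_n\le1$. Now \eqref{y} and \eqref{zeta} give, for every $s\ge1$,
\begin{equation}\label{sum}
y_n(s)\le C_s\gamma\alpha_s,\qquad\sum_nn^s\eta_n\le C_s\alpha_{s+\sigma}.
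\end{equation}
In particular $f_n\to0$ uniformly, because $\|f_n\|_{\sigma-1}\le y_n(\sigma)/n$. Also $\zeta_n$ has a limit $m_\infty$, with
\begin{equation}\label{tail}
|m_\infty-\zeta_n|^\cP\le C\gamma\alpha_\sigma\br n^{2-\sigma},\qquad n\ge0.
\end{equation}

\emph{The transformation.} Let $S$ be any finite product of flows $e^{t_nB_n}$ with distinct indices and $|t_n|\le1$. Apply Lemma \ref{flow} with $N^s=1+\sum n^s\eta_n$. Then $\sum(1+n/N)^s\eta_n\le C_s$, so $S$ is bounded by $C_s$ in $\|\cdot\|_{s,N}^\cP$. By \eqref{norms} and \eqref{sum},
\begin{equation}\label{S}
\|Su\|_s^\cP\le C_s\big(\|u\|_s^\cP+\alpha_{s+\sigma}\|u\|_1^\cP\big).
\end{equation}
The operator $\cA_n=e^{B_n}\cdots e^{B_1}$ is the composition with a diffeomorphism $x+\beta_n(\varphi,x)$, where $\beta_n$ is real and odd. From $\beta_0=0$ and $\beta_n=e^{B_n}\beta_{n-1}+\int_0^1e^{tB_n}w_n\,dt$ we get
\[
\beta_n=\sum_{i=1}^n\int_0^1e^{B_n}\cdots e^{B_{i+1}}e^{tB_i}w_i\,dt.
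\]
Since $\|w_i\|_s^\cP\le i^{s-1}\eta_i$, \eqref{sum} and \eqref{S} give $\|\beta_n\|_s^\cP\le C_s\alpha_{s+\sigma}$.

Because $|w_n|,|(w_n)_x|\le\eta_n$ and $\sum\eta_n\le1$, we have $e^{-1}\le1+(\beta_n)_x\le e$ and $|\beta_n-\beta_{n-1}|\le e\eta_n$. At each parameter, $\beta_n$ is also bounded in every $H^s$, by the estimate above for a one-point space. So $\beta_n$ converges in $C^\infty$ to a function $\beta$ with $1+\beta_x\ge e^{-1}$, and $\cA_n^{\pm1}\to\cA^{\pm1}$ strongly on $L^2$. Now \eqref{mb} and \eqref{Atame} follow from \eqref{tail}, \eqref{S}, the bound on $\beta_n$ and Fatou's lemma.

\emph{Conjugacy.} Assume \eqref{M1}. For $0<|k|\le n$, \eqref{tail} gives $|(m_\infty-\zeta_n)q|\le\gamma|k|^{-\tau}$, so the cut-off in $w_n$ is inactive. Hence $Y_nw_n=v_n$, where $Y_n=\omega\cdot\partial_\varphi+\zeta_n\partial_x$. Put
\[
X_n=Y_{n-1}+f_n\partial_x=Y_n+(v_n+g_n)\partial_x,
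\]
so that $X_1=X$. The vector field $e^{tB_n}X_ne^{-tB_n}$ has the form $Y_n+f(t)\partial_x$. Differentiation in $t$ gives $\dot f=T_nf-v_n$, with $f(0)=v_n+g_n$. So $\tilde f=f-(1-t)v_n$ solves
\[
\partial_t\tilde f=T_n\tilde f+(1-t)T_nv_n,\qquad\tilde f(0)=g_n.
\]
Duhamel's formula and \eqref{rec} show that $f(1)=f_{n+1}$. Therefore $\cA_nX=X_{n+1}\cA_n$. Letting $n\to\infty$ on smooth functions gives $\cA X=X_\infty\cA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as1} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{as2} T. Alazard and C. Shao, \emph{Paracomposition operators and paradifferential reducibility}, arXiv:2410.17211.

\bibitem{bbhm} P. Baldi, M. Berti, E. Haus and R. Montalto, \emph{Time quasi-periodic gravity water waves in finite depth}, Invent. Math. 214 (2018), 739--911.

\bibitem{bbm} P. Baldi, M. Berti and R. Montalto, \emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation}, Math. Ann. 359 (2014), 471--536.

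\bibitem{ch} R. Camassa and D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{fgmp} R. Feola, F. Giuliani, R. Montalto and M. Procesi, \emph{Reducibility of first order linear operators on tori via Moser's theorem}, J. Funct. Anal. 276 (2019), 932--970.

\bibitem{fgp1} R. Feola, F. Giuliani and M. Procesi, \emph{Reducibility for a class of weakly dispersive linear operators arising from the Degasperis Procesi equation}, arXiv:1806.06604.

\bibitem{fgp2} R. Feola, F. Giuliani and M. Procesi, \emph{Reducible KAM tori for the Degasperis-Procesi equation}, Comm. Math. Phys. 377 (2020), 1681--1759.

\bibitem{hor} L. H\"ormander, \emph{The Nash-Moser theorem and paradifferential operators}, in: Analysis, et cetera, Academic Press, 1990, 429--449.

\bibitem{mos} J. Moser, \emph{A rapidly convergent iteration method and non-linear differential equations II}, Ann. Scuola Norm. Sup. Pisa 20 (1966), 499--535.

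\bibitem{pos} J. P\"oschel, \emph{KAM \`a la R}, arXiv:0909.1015.

\bibitem{rus} H. R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 683--718.

\bibitem{wfq} X. Wu, Y. Fu and C. Qu, \emph{Reducibility of the dispersive Camassa-Holm equation with unbounded perturbations}, arXiv:2211.06015.

\bibitem{xue} H. Xue, \emph{Quasi-periodic standing waves for reversible quasilinear Klein-Gordon equations}, arXiv:2612.42859.

\end{thebibliography}

\end{document}
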